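# A direct proof of the Deng–de Jeu theorem on embedded uo-convergent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and de Jeu proved that, for a large class of locally solid topologies, every convergent net has an embedded sequence that is unbounded order convergent to the same limit. We give a short proof of the full theorem from the definitions. It constructs no metrics and no dominating sequences, and it uses no theorem about unbounded order convergence. The same argument proves their theorem on Fatou topologies without passing to a completion.

## 1. The theorem

We use the conventions of [2]. Vector lattices are real and Archimedean, and linear topologies are Hausdorff. The band generated by $u$ is denoted by $B_u$.

A net $(z_\alpha)$ in a vector lattice $F$ is *order null* if there is a net $d_\beta\downarrow0$ in $F$ such that each $d_\beta$ eventually dominates $|z_\alpha|$. A net $(x_\alpha)$ is *uo-convergent* to $x$ in $F$ if $|x_\alpha-x|\wedge w$ is order null for each $w\in F^+$. A vector sublattice $F$ of $E$ is *regular* if the inclusion preserves order convergence. In that case $s_n\uparrow h$ in $F$ implies $s_n\uparrow h$ in $E$.

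**Theorem** ([2, Theorem 4.1]). *Let $(E,\tau)$ be a locally solid vector lattice. Suppose that, for each $u\in E^+$, there is a metrisable locally solid topology $\tau_u$ on $B_u$, coarser than $\tau|_{B_u}$, such that every $\tau_u$-Cauchy sequence in $[0,u]$ is $\tau_u$-convergent in $[0,u]$. Let $F$ be a regular vector sublattice of $E$, and let $(x_\alpha)_{\alpha\in A}$ be a net in $F$ that is $\tau$-convergent to $x\in F$.*

1. *If $A$ has a largest element $\alpha_*$, then $x=x_{\alpha_*}$.*
2. *Otherwise, one can choose any $\widetilde\alpha_1\in A$, then find $\alpha_1$, then choose any $\widetilde\alpha_2\in A$, then find $\alpha_2$, and so on, such that $\alpha_1<\alpha_2<\cdots$, $\alpha_n>\widetilde\alpha_n$ for all $n$, and $x_{\alpha_n}\xrightarrow{\mathrm{uo}}x$ in $F$.*

*In particular, there are always indices $\alpha_1\le\alpha_2\le\cdots$, strictly increasing if $A$ has no largest element, with $x_{\alpha_n}\xrightarrow{\mathrm{uo}}x$ in $F$.*

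## 2. Previous work and what is new

The prototype is F. Riesz's theorem that a sequence converging in measure has an almost everywhere convergent subsequence. Versions were proved for unbounded norm convergence by Deng, O'Brien and Troitsky [4, Corollary 3.5 and Proposition 4.1]. Versions for Fatou topologies appear in Aliprantis and Burkinshaw [1, Theorem 4.19] and in Kandić and Taylor [6, Theorem 6.7].

The simplest proof of the full theorem that I know is the one in [2]; I have not been able to search the later literature. Besides a diagonal choice of indices, it has four ingredients.

- **(a)** A metrisation theorem that supplies invariant, monotone metrics [2, Theorem 3.1]. It rests on the metrisation construction for topological vector spaces and on the Riesz decomposition property.
- **(b)** The construction of a doubly indexed family of limits $l_{n,k}$. These are shown to decrease in $n$, to dominate truncations of the chosen sequence, and to have infimum zero.
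- **(c)** A result that allows uo-convergence to be tested on generators of a band containing the sequence [3, Proposition 7.4].
- **(d)** The theorem of Gao, Troitsky and Xanthos that uo-convergence passes to regular sublattices [5, Theorem 3.2].

**What is new** is the way convergence is verified. Instead of building upper bounds in bands of $E$ and transferring the conclusion to $E$ and then to $F$, we examine a single element $h\in F^+$ that could obstruct convergence. The Archimedean property shows that $h$ is the supremum of every tail of the sequence truncated at $h$. One telescoping estimate then gives $h=0$.

This removes (b). It removes (c) because an obstruction can be cut down to lie below one term of the sequence. It removes (d) because only a supremum has to be transferred, from $F$ to $E$, which is immediate from regularity. The estimate needs only solid neighbourhoods, so (a) is not needed either.

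**Credit.** The diagonal choice is that of [2], and estimating finite suprema by summable tails, as is also done there, goes back to Riesz. The translation argument in Step 2 is a standard use of the Archimedean property. I recall descriptions of convergence through identities like (3) from Papangelou [7], and related uo-criteria from work of Bilokopytov and Troitsky. I claim no novelty for that identity itself, and it is proved in full below.

## 3. The proof

We use two elementary facts about locally solid topologies.

**(A)** A metrisable locally solid topology has a base $(V_n)_{n\ge1}$ of solid zero neighbourhoods with $V_{n+1}+V_{n+1}\subseteq V_n$: choose them recursively inside the members of a countable base. Adding terms from the right gives
$$V_{p+1}+\dots+V_q\subseteq V_p\qquad(p<q).\tag{1}$$

**(B)** If an increasing sequence $(s_n)$ converges topologically to $s$, then $s$ is its supremum. Indeed, for any $p$ and any upper bound $b$, both $(s_p-s)^+$ and $(s-b)^+$ are at most $|s_n-s|$ for $n\ge p$. They therefore lie in every solid zero neighbourhood, and so vanish.

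**Proof of the Theorem.** Part 1 holds because $\tau$ is Hausdorff. Suppose that $A$ has no largest element. Since $A$ is directed, every finite subset then has a strict upper bound.

*Step 1: the indices.* For each $u\in E^+$, fix a base $(V_n(u))_{n\geq 1}$ for $\tau_u$ as in (A). The net $|x_\alpha-x|\wedge u$ lies in $B_u$ and is $\tau$-null by solidity, so it is eventually in each $V_n(u)$.

Hence, given $\alpha_1,\dots,\alpha_{n-1}$ and $\widetilde\alpha_n$, we can choose $\alpha_n$ strictly above all of them so that $y_n:=|x_{\alpha_n}-x|$ satisfies the finitely many conditions
$$y_n\wedge y_k\in V_n(y_k)\qquad(k<n).\tag{2}$$

*Step 2: the possible obstructions.* Fix $w\in F^+$, put $z_n=y_n\wedge w$, and let
$$D=\{d\in F:\ z_n\le d\text{ for all sufficiently large }n\}.$$
This subset of $F^+$ contains $w$ and is closed under $\wedge$, so it forms a decreasing net. To prove that $(z_n)$ is order null in $F$, it suffices to show that $\inf D=0$, that is, that every lower bound $h\in F^+$ of $D$ is zero.

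Every such $h$ satisfies
$$h=\sup_{n>m}\,(h\wedge y_n)\quad\text{in }F,\text{ for every }m\geq 0.\tag{3}$$
To see this, let $g\in F$ be an upper bound of $\{h\wedge y_n:n>m\}$. For $d\in D$ and all large $n$,
$$z_n+h=(z_n\vee h)+(z_n\wedge h)\le d+g .$$
Thus $d\in D$ implies $d-(h-g)\in D$. Iterating from $d=w$ gives $j(h-g)\le w$ for all $j\in\mathbb N$. By the Archimedean property $h\le g$, which proves (3).

*Step 3: every obstruction is zero.* Each $h\wedge y_k$ is again a lower bound of $D$ in $F^+$, and by (3) $h$ vanishes if all of these do. So we may assume that $h\le y_k$ for some $k$.

Write $V_n=V_n(y_k)$ and fix $m>k$. Define
$$s_m=0,\qquad s_n=s_{n-1}\vee(h\wedge y_n)\quad(n>m).$$
By (3), $s_n\uparrow h$ in $F$, and hence in $E$ by regularity. Since $0\le s_n-s_{n-1}\le y_k\wedge y_n$, condition (2) and solidity give $s_n-s_{n-1}\in V_n$. By (1),
$$s_q-s_p\in V_p\qquad(q>p\ge m).\tag{4}$$

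Thus $(s_n)$ is a $\tau_{y_k}$-Cauchy sequence in $[0,y_k]$. It converges by hypothesis, and by (B), applied in $B_{y_k}$, its limit is $h$. Taking $p=m$ in (4) and $q$ large, we obtain
$$h=(h-s_q)+s_q\in V_m+V_m\subseteq V_{m-1}.$$
This holds for every $m>k$, so $h=0$.

As $w\in F^+$ was arbitrary, $x_{\alpha_n}\xrightarrow{\mathrm{uo}}x$ in $F$. $\qquad\blacksquare$

## 4. A by-product: Fatou topologies

The proof applies completeness only to increasing Cauchy sequences whose supremum is already known to exist. The Theorem therefore remains true if only those sequences are required to converge. For the same reason, the argument applies directly to Fatou topologies.

A locally solid topology is *Fatou* if it has a base of order closed solid zero neighbourhoods. It has *full carrier* if each $u\in E$ is disjoint from $\bigcap_nW_n$ for some sequence of solid zero neighbourhoods with $W_{n+1}+W_{n+1}\subseteq W_n$.

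**Corollary** (cf. [2, Theorem 5.4]). *The conclusions of the Theorem also hold for every Fatou topology $\tau$ with full carrier.*

**Proof.** For $u\in E^+$, take $(W_n)$ as above. Recursively choose order closed solid $\tau$-neighbourhoods of zero $V_n(u)\subseteq W_n$ with $V_{n+1}(u)+V_{n+1}(u)\subseteq V_n(u)$. With these sets, the proof above is unchanged up to and including (4).

Now $s_q\in V_m$ and $s_q\uparrow h$ in $E$, so $h\in V_m$ by order closedness. This holds for all $m>k$, so $h\in\bigcap_mV_m$, and $h$ is disjoint from $y_k$. Since $0\le h\le y_k$, we get $h=0$. $\qquad\blacksquare$

In [2], this result is obtained by extending $\tau$ to the Dedekind completion of $E$, transferring local submetrisability to the extension, and invoking the interval completeness theorem [1, Theorem 4.28]. None of these steps is needed here.

## References

These are cited for credit and comparison only; no proof above depends on them. Result numbers for [1] and [3]–[6] are as quoted in [2].

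1. C. D. Aliprantis and O. Burkinshaw, *Locally Solid Riesz Spaces with Applications to Economics*, 2nd ed., American Mathematical Society, 2003.
2. Y. Deng and M. de Jeu, *Embedded unbounded order convergent sequences in topologically convergent nets in vector lattices*, arXiv preprint, 2023.
3. Y. Deng and M. de Jeu, *Vector lattices with a Hausdorff uo-Lebesgue topology*, J. Math. Anal. Appl. 505 (2022).
4. Y. Deng, M. O'Brien and V. G. Troitsky, *Unbounded norm convergence in Banach lattices*, Positivity 21 (2017).
5. N. Gao, V. G. Troitsky and F. Xanthos, *Uo-convergence and its applications to Cesàro means in Banach lattices*, Israel J. Math. 220 (2017).
6. M. Kandić and M. A. Taylor, *Metrizability of minimal and unbounded topologies*, J. Math. Anal. Appl. 466 (2018).
7. F. Papangelou, *Some considerations on convergence in abelian lattice-groups*, Pacific J. Math. 15 (1965).
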